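\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hh}{\mathbb{H}^{2}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\Ga}{\mathbf{\Gamma}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}
\title[Limit multiplicities for resonances]{L-functions and the failure of limit multiplicities for resonances of hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a non-elementary convex co-compact hyperbolic surface, and consider finite covers of $X$ of growing degree. We ask whether the limit distribution of their resonances is determined by their Benjamini--Schramm limit, as it is for the eigenvalues of covers of a closed surface. We prove that the answer is negative for every $X$: cutting suitable covers along a bounded number of geodesics and regluing them changes the limit distribution. The proof factors the Selberg zeta function into $L$-functions, and shows that the zeros of the $L$-functions of unitary characters fill an open set. We also give a counterexample for the non-backtracking spectrum of graphs with degrees $3$ and $4$.
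\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

The eigenvalues of a large cover of a closed manifold are distributed according to a law that can be read from the local geometry of the cover. When the volume is infinite, eigenvalues are scarce and their role is taken by resonances, which solve a non-self-adjoint problem. This paper is about whether resonances obey the same principle.

Let $X=\Gamma\backslash\hh$, where $\Gamma\subset PSL_2(\R)$ is a non-elementary, torsion-free, convex co-compact group of infinite covolume. We refer to \cite{Borthwick} for background. The surface $X$ consists of a compact convex core $\NN$ with geodesic boundary and of finitely many funnels. We write $\Lambda$ for the limit set of $\Gamma$ and $\delta\in(0,1)$ for its dimension. The resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\rightarrow C^\infty(X)$$
continues meromorphically from $\{\Re(s)>\half\}$ to $\C$ \cite{MM}. Its poles, repeated according to multiplicity, form the set $\mathcal{R}_X$ of {\it resonances}. To a cover $Y\rightarrow X$ of finite degree $D$ we attach the measure
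$$\mu_Y:=\frac1D\sum_{s\in\mathcal{R}_Y}\delta_s .$$
The group $\Gamma$ permutes the sheets of $Y$. A sequence of covers converges in the sense of {\it Benjamini--Schramm} if the stabilizer of a uniformly chosen sheet converges in law. Geometrically, the ball of any fixed radius around a random point of the convex core then has a limit law. The {\it limit multiplicity problem} for resonances is the following question.

\medskip
{\it If the covers $X_n$ converge in the sense of Benjamini--Schramm, do the measures $\mu_{X_n}$ converge vaguely to a measure that depends only on the limit?}

\medskip
For eigenvalues in finite volume, positive answers go back to DeGeorge--Wallach \cite{DW}, see also \cite{Luck,ABB}. For resonances and zeros of zeta functions, the known results are partial.
\begin{itemize}
\item The measures $\mu_Y$ are uniformly bounded on compact sets \cite{PS}. Along abelian covers, the resonances close to $\delta$ are real and equidistribute after extraction of a subsequence \cite{JNS}.
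\item Normalized zeta functions converge in a region where their Euler products do. See \cite{LPS} for graphs and \cite{Deitmar} for closed surfaces. For regular graphs one can go further, because the zeros are governed by a self-adjoint operator \cite{CM}.
\item Ingremeau \cite{Ing1,Ing2} has studied the same question for open quantum graphs. He answers it positively when the limit has no leads.
\end{itemize}
To our knowledge, the question has not been decided for any non-elementary surface $X$ of infinite area.

\bigskip
We approach it through the $L$-functions $L_\Gamma(s,\varrho)$, the Selberg zeta functions twisted by a representation $\varrho$ of $\Gamma$, whose definition is recalled in $\S2$. On a closed surface, the zeros of all unitary twists lie on two fixed lines. Our first result shows that in infinite area they are never confined to curves.

\begin{thm}\label{open}
There is a subgroup $\Gamma_0\subset\Gamma$ of finite index such that the set
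$$\{s\in\C\ :\ L_{\Gamma_0}(s,\chi)=0\ \text{for some unitary character}\ \chi\ \text{of}\ \Gamma_0\}$$
has non-empty interior. In particular, the resonances of the finite covers of $X$ are dense in a non-empty open subset of $\C$.
\end{thm}

A more precise form of this fact leads to our main theorem, which answers the question negatively for every base surface.

\begin{thm}\label{main}
Every non-elementary convex co-compact surface $X$ has two sequences of connected finite covers $X_n$ and $X_n'$, of the same degree $D_n\rightarrow\infty$, with the following properties.
\begin{enumerate}
\item The surface $X_n'$ is obtained by cutting $X_n$ along a bounded number of geodesics and regluing them in a different order. Both sequences converge in the sense of Benjamini--Schramm, to the same limit.
\item The measures $\mu_{X_n}$ and $\mu_{X_n'}$ converge vaguely to measures $\mu$ and $\mu'$, and $\mu\neq\mu'$.
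\end{enumerate}
\end{thm}

A bounded surgery thus moves a number of resonances proportional to the degree by a definite distance. By interlacing the two sequences we get a Benjamini--Schramm convergent sequence whose resonances have no limit distribution. For a general $X$, our proof detects the discrepancy far in the left half-plane. It can also occur among the resonances of largest real part.

\begin{thm}\label{sharp}
For every $\epsilon>0$, each topological type contains a surface $X$ for which Theorem \ref{main} holds with measures $\mu,\mu'$ that differ on the half-plane $\{\Re(s)>(1-\epsilon)\delta\}$.
\end{thm}

The discrete analogues of resonances are the eigenvalues of the non-backtracking matrix of a finite graph. If leaves are allowed, paths and cycles show that their distribution is not determined by the local limit. For regular graphs it is, by the Ihara--Bass formula. For irregular graphs the self-adjoint arguments break down, as is pointed out in \cite{McK}, and we show that the conclusion does too.

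\begin{thm}\label{graphs}
There are connected simple graphs $G_n$ and $G_n'$ on $16n$ vertices, with all degrees equal to $3$ or $4$, such that $G_n'$ is obtained from $G_n$ by replacing eight edges, both sequences have the same local limit, and their empirical non-backtracking spectral measures converge to different limits.
\end{thm}

In our examples the limit surface is an abelian cover of a finite cover of $X$. We do not decide the case of sequences converging to $\hh$ itself.

The proof of Theorem \ref{main} runs as follows. The cover $X_n$ is a long closed tube with a cyclic symmetry in the transverse direction, and its zeta function is a product of $L$-functions indexed by the characters of this symmetry. If the zeros in Theorem \ref{open} really move in two dimensions, one of the factors has a non-zero winding number along the tube. The surgery reverses this winding on half of the tube. After conjugation by an exponential weight, the factor is then seen to be exponentially smaller than before, and the zeros must have moved.

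This mechanism has a long history. It is the difference between circulant and Toeplitz matrices \cite{SS}, and the weight is the imaginary gauge field of Hatano--Nelson \cite{HN}. Physicists call it the skin effect. Its occurrence in the symmetry sectors of reciprocal lattice models is described in \cite{Hof}, and its relation to a two-dimensional spectrum in \cite{ZYF}. We also use the upper semicontinuity of normalized determinants under local convergence, which McKenzie \cite{McK} has exploited to locate non-backtracking eigenvalues. Most of our work goes into proving that the spectrum is two-dimensional for {\it every} $X$.

There are three further sections. In $\S2$ we derive the conclusion of Theorem \ref{main} from the existence of one zero that moves in two dimensions. In $\S3$ we construct such zeros by an asymptotic analysis on the boundary of the convex core. The four theorems are proved in $\S4$.

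\section{Twisted transfer operators and surgery on abelian covers}

\subsection{Schottky groups and $L$-functions}
By \cite{Button}, we may assume that $\Gamma$ is a Schottky group. This means that there are open discs $\D_1,\ldots,\D_{2m}$, $m\geq2$, centered on $\R$ and with disjoint closures, and free generators $\gamma_1,\ldots,\gamma_m$ such that $\gamma_j$ maps the exterior of $\D_j$ onto $\D_{j+m}$. Indices are taken mod $2m$, with $\gamma_{j+m}=\gamma_j^{-1}$. On the Bergman space $\mathcal{H}$ of $\bigcup_j\D_j$ we define
$$A_j(s)F(z):=\gamma_j'(z)^sF(\gamma_jz)\ \text{ if } z\notin\D_j,\qquad A_j(s)F(z):=0\ \text{ if } z\in\D_j.$$
These operators are trace class and entire in $s$. For a finite dimensional representation $\varrho$ of $\Gamma$, not necessarily unitary, set
$$\lt_{s,\varrho}:=\sum_{j=1}^{2m}A_j(s)\otimes\varrho(\gamma_j)^{-1},\qquad L(s,\varrho)=L_\Gamma(s,\varrho):=\det(I-\lt_{s,\varrho}).$$
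If $\varrho$ is unitary and $\Re(s)>\delta$, then
\begin{equation}\label{euler}
L(s,\varrho)=\exp\Big(-\sum_{\mathcal{C}}\sum_{k\geq1}\frac{\mathrm{Tr}\,\varrho(\mathcal{C}^k)}{k}\,\frac{e^{-skl(\mathcal{C})}}{1-e^{-kl(\mathcal{C})}}\Big).
\end{equation}
Here $\mathcal{C}$ runs over the oriented primitive closed geodesics, $l(\mathcal{C})$ is the length, and the series converges absolutely. This identity is proved by Jakobson and Naud in \cite[$\S2.2$]{JN}, see also \cite{JNS}. It is stated there for representations with finite image, but the proof only uses unitarity. We will need three consequences of the definition and of (\ref{euler}).

First, reversing the orientation of $\mathcal{C}$ gives
\begin{equation}\label{sym}
L(s,\chi)=L(s,\chi^{-1})
\end{equation}
for unitary characters, hence by holomorphy for all $\chi\in\Hom(\Gamma,\C^*)$. Second, for unitary $\varrho$ we have
\begin{equation}\label{apriori}
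\log|L(s,\varrho)|\leq\dim(\varrho)\sum_j\Vert A_j(s)\Vert_1,
\end{equation}
where $\Vert\cdot\Vert_1$ is the trace norm. Third, $L$ is multiplicative under direct sums, and the $L$-function of the permutation representation on the sheets of a cover $Y$ is the Selberg zeta function $Z_Y$. By \cite{PP}, see also \cite[Chapter 10]{Borthwick}, the divisor of $Z_Y$ is the sum of $\mathcal{R}_Y$ and of a divisor on the non-positive integers which depends only on the Euler characteristic of $Y$, and is proportional to it.

We say that $s_*$ is a {\it moving zero} of $\Gamma$ if there are a plane $\Pi\subset\Hom(\Gamma,\R)$ through the origin, a point $\theta_*\in\Pi$, and a smooth function $\sigma$ defined near $\theta_*$ in $\Hom(\Gamma,\R)$, such that
$$L(\sigma(\theta),e^{i\theta})=0,\qquad\sigma(\theta_*)=s_*,\qquad d\sigma(\theta_*):\Pi\rightarrow\C\ \text{ is bijective}.$$
The rest of this section is devoted to the following statement.

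\begin{propo}\label{crit}
Let $s_*$ be a moving zero of $\Gamma$, and let $U$ be a connected open set that contains $s_*$ and meets $\{\Re(s)>\delta\}$. Then Theorem \ref{main} holds for $X$, with measures $\mu,\mu'$ that differ on $U$.
\end{propo}

\subsection{A non-zero winding number}
\begin{lem}\label{wind}
Under these assumptions there are $s_0\in U$, a surjective homomorphism $(\phi,\psi):\Gamma\rightarrow\Z^2$ and a root of unity $\omega_0$ such that
$$z\mapsto L(s_0,z^\phi\omega_0^\psi)$$
does not vanish on the unit circle and has non-zero winding number there.
\end{lem}
\noindent{\it Proof}. After moving $\Pi$ and $\theta_*$ slightly, we may assume that $\Pi$ is rational. Any basis $\phi,\psi$ of $\Pi\cap\Hom(\Gamma,\Z)$ gives a surjection onto $\Z^2$, and coordinates $\chi=z^\phi w^\psi$ on the torus $\mathbb{T}=e^{i\Pi}$.

The zero set of $L$ in $\C\times\mathbb{T}$ is real analytic and has discrete fibers over $\mathbb{T}$. It is therefore a countable union of submanifolds of dimension at most $2$. By Sard's theorem, the set $V_s=\{\chi\in\mathbb{T}:L(s,\chi)=0\}$ is countable for almost every $s$. Being compact and real analytic, it is then finite.

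Among the points $\theta\in\Pi$ close to $\theta_*$, choose one at which the order $k$ of the zero $\sigma(\theta)$ of $L(\cdot,e^{i\theta})$ is minimal. By Rouch\'e's theorem, $L(s,e^{i\theta})$ is locally the product of $(s-\sigma(\theta))^k$ by a continuous non-vanishing function. Since $\sigma|_\Pi$ is a local diffeomorphism, we can choose $s_0\in U$ such that $V_{s_0}$ is finite and contains a point at which the map $L(s_0,\cdot):\mathbb{T}\rightarrow\C$ has index $\pm k\neq0$.

The signed measure $\sum_{\chi\in V_{s_0}}\mathrm{index}(\chi)\delta_\chi$ is not zero, so one of its Fourier coefficients is not zero. We can choose the basis $\phi,\psi$ so that this coefficient corresponds to a power of the coordinate $w$. Then there is a circle $\{w=w_0\}$ on which the indices have a non-zero sum. Up to sign, this sum is the difference of the winding numbers of $L(s_0,\cdot)$ along two nearby circles, one on each side of it. Hence the winding number along $\{w=\omega_0\}$ is defined and non-zero for all $\omega_0$ in some open arc, and this arc contains a root of unity. $\square$

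\subsection{The surgery and a determinant estimate}
Let $q$ be the order of $\omega_0$. Given $\varepsilon:\Z/2n\Z\rightarrow\{\pm1\}$, we let the free group $\Gamma$ act on $\Z/2n\Z\times\Z/q\Z$ by
$$\gamma_j(a,c)=\big(a+\phi(\gamma_j),\,c+\varepsilon(a)\psi(\gamma_j)\big),\qquad1\leq j\leq m.$$
Let $X_n$ be the cover given by $\varepsilon\equiv1$. Let $X_n'$ be the cover given by
\begin{equation}\label{eps}
\varepsilon(a)=1\ \text{ for } 0\leq a<n,\qquad\varepsilon(a)=-1\ \text{ for } n\leq a<2n.
\end{equation}
Both are connected for large $n$. Indeed, an element with $\phi=1$ increases $a$ by one, and a fixed element with $(\phi,\psi)=(0,1)$ maps $(\lfloor n/2\rfloor,c)$ to $(\lfloor n/2\rfloor,c+1)$.

Relabel the sheets of $X_n'$ by $(a,c)\mapsto(a,\varepsilon(a)c)$. Then $\gamma_j$ acts as it does for $X_n$, except when $\varepsilon(a+\phi(\gamma_j))\neq\varepsilon(a)$. This happens for a bounded number of sheets. Each cover is assembled from copies of the Schottky fundamental domain, whose sides are geodesics, and only a bounded number of side pairings differ. In both sequences, the stabilizer of a random sheet converges to the kernel of $(\phi,\psi):\Gamma\rightarrow\Z\times\Z/q\Z$. This gives property (1) of Theorem \ref{main}.

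The Fourier transform in $c$ splits the permutation representations into pieces indexed by the roots $\omega^q=1$. Each piece acts on $\ell^2(\Z/2n\Z)$ by
$$\gamma_je_a=\omega^{\varepsilon(a)\psi(\gamma_j)}e_{a+\phi(\gamma_j)},\qquad1\leq j\leq m.$$
For $X_n'$ we call this representation $\varrho_{n,\omega}$. For $X_n$ it splits further into characters. Thus
\begin{equation}\label{factor}
Z_{X_n}(s)=\prod_{\omega^q=1}\ \prod_{z^{2n}=1}L(s,z^\phi\omega^\psi),\qquad Z_{X_n'}(s)=\prod_{\omega^q=1}L(s,\varrho_{n,\omega}).
\end{equation}
We compare the two products by means of the averages
$$R(s,g,\omega):=\frac1{2\pi}\int_0^{2\pi}\log\big|L(s,e^{(g+i\alpha)\phi}\omega^\psi)\big|\,d\alpha,\qquad g\in\R.$$

\begin{lem}\label{upper}
For all $s\in\C$, all $g\in\R$ and all $\omega$ with $\omega^q=1$, we have
$$\limsup_{n\rightarrow\infty}\frac1{2n}\log|L(s,\varrho_{n,\omega})|\leq R(s,g,\omega).$$
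\end{lem}
\noindent{\it Proof}. For $0<\eta<1$ and a trace class operator $\lt$, put
$$\Psi_\eta(\lt):=\half\mathrm{Tr}\,\log\max\big\{(I-\lt)^*(I-\lt),\,\eta\big\}.$$
This quantity is additive under orthogonal sums and decreases to $\log|\det(I-\lt)|$ as $\eta\downarrow0$. The function $\log\max\{x,\eta\}$ is Lipschitz. So Lidskii's inequality for the eigenvalues of self-adjoint operators \cite[Chapter II, $\S6.5$]{Kato}, extended by finite rank approximation, gives
\begin{equation}\label{lip}
|\Psi_\eta(\lt)-\Psi_\eta(\lt')|\leq\eta^{-1}\big(1+\Vert\lt\Vert+\Vert\lt'\Vert\big)\Vert\lt-\lt'\Vert_1.
\end{equation}

Conjugate $\varrho_{n,\omega}$ by the diagonal matrix with entries $e^{g\min(a,2n-a)}$, $0\leq a<2n$. This does not change the $L$-function. With $\chi=e^{g\phi}\omega^\psi$, the new representation $\widetilde\varrho$ satisfies
$$\gamma_je_a=\chi(\gamma_j)^{\varepsilon(a)}e_{a+\phi(\gamma_j)}$$
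except for a bounded number of values of $a$, at which the coefficient and its inverse remain bounded. Let $\varrho_\pm$ act on the two halves of $\Z/2n\Z$, each closed up into a cycle of length $n$, by the same formula with exponent $\pm1$. Then $\varrho_\pm$ is the orthogonal sum of the characters $z^\phi\chi^{\pm1}$ with $z^n=1$. The matrices $\widetilde\varrho(\gamma_j)$ and $(\varrho_+\oplus\varrho_-)(\gamma_j)$, $1\leq j\leq2m$, have bounded norms and differ in a bounded number of entries. By (\ref{lip}),
$$\log|L(s,\varrho_{n,\omega})|\leq\Psi_\eta(\lt_{s,\widetilde\varrho})\leq\sum_\pm\sum_{z^n=1}\Psi_\eta(\lt_{s,z^\phi\chi^{\pm1}})+O(1),$$
where the error does not depend on $n$. The sums are Riemann sums of continuous functions. We divide by $2n$, let $n\rightarrow\infty$, and then let $\eta\downarrow0$. By monotone convergence, the upper limit in the statement is at most
$$\half R(s,g,\omega)+\half R(s,-g,\omega^{-1}).$$
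The two terms are equal by (\ref{sym}). $\square$

\subsection{Proof of Proposition \ref{crit}}
Consider the subharmonic functions
$$u_n=\frac1{2nq}\log|Z_{X_n}|,\qquad u_n'=\frac1{2nq}\log|Z_{X_n'}|.$$
The map $z\mapsto\log|L(\cdot,z^\phi\omega^\psi)|$ is continuous from the unit circle to $L^1_{loc}(\C)$, since none of these entire functions vanishes identically. By (\ref{factor}), $u_n$ converges in $L^1_{loc}$ to
$$u(s)=\frac1q\sum_{\omega^q=1}R(s,0,\omega).$$
For fixed $\gamma\in\Gamma$, the numbers of sheets of $X_n$ and of $X_n'$ fixed by $\gamma$ differ by $O(1)$. By (\ref{euler}) and dominated convergence, $u_n-u_n'\rightarrow0$ locally uniformly on $\{\Re(s)>\delta\}$. By (\ref{apriori}), the $u_n'$ are locally uniformly bounded above. So by \cite[Theorem 4.1.9]{Hor} we may pass to a subsequence along which $u_n'$ converges in $L^1_{loc}$ and almost everywhere to a subharmonic function $u'$, with $u'=u$ on $\{\Re(s)>\delta\}$. Taking Laplacians, we see that $\mu_{X_n}$ and $\mu_{X_n'}$ have vague limits $\mu$ and $\mu'$. The topological zeros cancel in the difference, and so
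$$\Delta(u-u')=2\pi(\mu-\mu').$$

Let $W\neq0$ be the winding number in Lemma \ref{wind}. For $s$ near $s_0$, the function $z\mapsto L(s,z^\phi\omega_0^\psi)$ is holomorphic and has no zeros in a fixed annulus around the unit circle. Jensen's formula gives
$$R(s,g,\omega_0)=R(s,0,\omega_0)+Wg$$
for small $|g|$. Fix such a $g$ with $Wg<0$. We apply Lemma \ref{upper} with this $g$ for $\omega=\omega_0$, and with $g=0$ for the other $\omega$. We get
$$u'\leq u-|Wg|/q\quad\text{almost everywhere near } s_0.$$
If $\mu$ and $\mu'$ agreed on $U$, then $u-u'$ would be harmonic on $U$. It vanishes on an open subset, so it would vanish near $s_0$. This is a contradiction. $\square$

\section{Moving zeros far from the critical line}

Let $b_1,\ldots,b_p$ be the boundary circles of the convex core $\NN$, with the boundary orientation, and let $\ell_1,\ldots,\ell_p$ be their lengths. An {\it orthogeodesic} is a geodesic arc in $\NN$ that is perpendicular to $\partial\NN$ at both ends. Let $d_0>0$ be the least length of an orthogeodesic, let $E$ be the finite set of oriented orthogeodesics of length $d_0$, and put $\lambda=e^{-d_0}$. In this section we prove the following.

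\begin{propo}\label{moving}
Assume that some arc of $E$ joins $b_1$ to $b_2$, and that $\sum_{j\geq3}\ell_j\geq\frac32(\ell_1+\ell_2)$. Then $\Gamma$ has a moving zero.
\end{propo}

We will find zeros $1-s$, with $\Re(s)$ large, from an eigenvalue of an integral operator on $\partial\NN$. This eigenvalue has the form $\kappa(1+\nu/s+\ldots)$, where $\kappa$ and $\nu$ are real functions of the character. The point will be to show that these two functions are independent.

\subsection{An integral equation on the boundary}
The lift $\widetilde\NN\subset\hh$ is bounded by geodesic lines. For $\tau\in\Hom(\Gamma,\C)$, let $\E_\tau$ be the space of $C^4$ functions on $\partial\widetilde\NN$ such that $f(\gamma x)=e^{\tau(\gamma)}f(x)$. Choose smooth functions $w_\tau$ on $\hh$, linear in $\tau$, with $w_\tau(\gamma x)=w_\tau(x)+\tau(\gamma)$. Multiplication by $e^{w_\tau}$ identifies $C^4(\partial\NN)$ with $\E_\tau$, and norms and holomorphy in $\tau$ refer to this identification. We use the bilinear pairing $\langle f,g\rangle=\int_{\partial\NN}fg$ between $\E_\tau$ and $\E_{-\tau}$.

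Put $t_j=\tau(b_j)/\ell_j$. On a line above $b_j$, an element of $\E_\tau$ is a series in the exponentials $e^{i\xi x}$ with $\xi\in-it_j+(2\pi/\ell_j)\Z$. So we can apply to it the Fourier multiplier $P_s$ with symbol
\begin{equation}\label{mult}
P_s(\xi):=\frac{\Ga(s)^2}{\Ga(s+i\xi)\Ga(s-i\xi)\cosh\pi\xi}=\frac1{\cosh\pi\xi}\prod_{r\geq0}\Big(1+\frac{\xi^2}{(s+r)^2}\Big),
\end{equation}
where $\Ga$ is Euler's function.

On two boundary lines $B\neq B'$ at distance $d$, we use the oriented arc length coordinates $x,y$ measured from the feet of the common perpendicular. Define
$$h_d(x,y):=2\log\Big(\cosh\frac x2\cosh\frac y2+e^{-d}\sinh\frac x2\sinh\frac y2\Big).$$
This function is even and is positive away from the origin. Uniformly in $d\geq d_0$, its derivatives are bounded and $h_d\geq|x|+|y|-C$. Near the origin,
\begin{equation}\label{hess}
h_d(x,y)=\textstyle\frac14(x^2+y^2+2e^{-d}xy)+O(x^4+y^4).
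\end{equation}
For $x\in B$ we set
$$T_sf(x):=\frac{s\sqrt{1-\lambda^2}}{4\pi}\sum_{B'\neq B}e^{-s(d-d_0)}\int_{B'}e^{-sh_d(x,y)}f(y)\,dy,$$
where $d$ and the coordinates depend on $B'$. There are $O(e^d)$ orthogeodesics of length at most $d$, and $f$ grows at most exponentially with the distance. So for bounded $\tau$ and large $\Re(s)$ the series converges and $T_sf$ is smooth. Finally, let
$$K(s,\tau):=P_sT_s,\qquad a(s):=\frac{2\sqrt\pi}{\sqrt{1-\lambda^2}}\,\frac{\Ga(s+\half)}{\Ga(s+1)}\,e^{-sd_0}\cos\pi s.$$

The next lemma is a form of the classical relation between resonances, the scattering operator and invariant distributions on the limit set, see \cite{GZ,BO,PP}. We prove the implication that we need.

\begin{lem}\label{BS}
Let $\chi=e^\tau$ be unitary, and let $s\notin\R$ have large real part. If $I+a(s)K(s,\tau)$ is not injective on $\E_\tau$, then $L(1-s,\chi)=0$.
\end{lem}
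\noindent{\it Proof}. We work in the hyperboloid model, with Lorentz product $v\cdot w$ of signature $(-,+,+)$, and write $[v,w]=-2\,v\cdot w$. If $F$ is homogeneous of degree $s-1$ on the forward light cone, put
$$J_sF(v)=\int[v,w]^{-s}F(w)\,|dw|.$$
The integral is taken over any section of the cone, with respect to Lorentz arc length, and is continued analytically from $\Re(s)<\half$. The result is a distribution homogeneous of degree $-s$, and $J_s$ commutes with isometries. On the unit circle, $J_s$ is the convolution with $|2\sin(\alpha/2)|^{-2s}$, whose Fourier coefficients are
$$\frac{2\pi(-1)^r\,\Ga(1-2s)}{\Ga(1-s+r)\Ga(1-s-r)},\qquad r\in\Z.$$
So $J_s$ is injective for $s\notin\R$.

The outward unit normal along a boundary line $B$ is a constant vector $n_B$. For $x\in B$, the null vector $v(x)=x+n_B$ parametrizes, with unit speed, the interval of $\partial\hh\setminus\Lambda$ that lies behind $B$. Two lines at distance $d$ give, in a suitable orthonormal basis,
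\begin{align*}
v(x)&=(\cosh x,\,-1,\,\sinh x),\\
v(y)&=(\cosh d\cosh y+\sinh d,\ \sinh d\cosh y+\cosh d,\ -\sinh y).
\end{align*}
It follows that $[v(x),v(y)]=4e^{d+h_d(x,y)}$. For two points of the same line, $[v(x),v(y)]=4\sinh^2\frac{x-y}2$.

Let $f\neq0$ satisfy $f=-a(s)P_sT_sf$. The symbol $P_s$ is bounded on $\R$, so $f$ is smooth. Define $F$, homogeneous of degree $s-1$, by $F(v(x))=f(x)$, and by $F=0$ above $\Lambda$. If the origin of $\hh$ is chosen in $\widetilde\NN$, the first coordinate of $v(x)$ is at least $1$. Hence $F$ is bounded on the unit circle, and $F(\gamma v)=\chi(\gamma)F(v)$. So $J_sF$ is a non-zero distribution with the same equivariance.

For $0<\Re(s)<\half$ and real $\xi$, Euler's beta integral and the reflection formula give
$$\int_\R\Big|2\sinh\frac y2\Big|^{-2s}e^{i\xi y}dy=\sum_\pm\frac{\Ga(s\pm i\xi)\Ga(1-2s)}{\Ga(1-s\pm i\xi)}=\frac{\Ga(s)^2}{\Ga(2s)\cos\pi s}\,P_s(\xi)^{-1}.$$
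Continuing this identity in $s$ and summing the Fourier series of $f$, we obtain the contribution to $J_sF(v(x))$ of the line that contains $x$. The other lines contribute absolutely convergent integrals. Altogether,
$$J_sF(v(x))=\frac{\Ga(s)^2}{\Ga(2s)\cos\pi s}P_s^{-1}f(x)+\frac{4\pi\,4^{-s}e^{-sd_0}}{s\sqrt{1-\lambda^2}}\,T_sf(x).$$
This is zero, by the duplication formula and the definition of $a(s)$. So $J_sF$ is supported on $\Lambda$.

In the half-plane model, $J_sF$ becomes a non-zero distribution $\Phi$ on $\R$, supported on $\Lambda$, with $(\gamma')^s\,\Phi\circ\gamma=\chi(\gamma)\Phi$. It defines a continuous linear form on $\mathcal{H}$, which is non-zero by polynomial approximation. Since $\Lambda\cap\D_{j+m}=\gamma_j(\Lambda\setminus\D_j)$, a change of variables gives, for $H\in\mathcal{H}$,
$$\Phi(H)=\sum_{j=1}^{2m}\chi(\gamma_j)\,\Phi\big(A_j(1-s)H\big)=\Phi(\lt_{1-s,\chi^{-1}}H).$$
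So $I-\lt_{1-s,\chi^{-1}}$ is not invertible, and we conclude by (\ref{sym}). $\square$

\subsection{Expansion for large $s$}
Choose a lift of each oriented orthogeodesic $\alpha$, with initial point $\alpha^-$ and end point $\alpha^+$. Let
$$k(x):=\frac1{2\pi\cosh(x/2)}.$$
Convolution with $k$ along the boundary lines is the multiplier with symbol $1/\cosh\pi\xi$.

\begin{lem}\label{expand}
Let $s\rightarrow\infty$ in a sector $|\arg s|\leq\vartheta<\pi/2$, and let $\tau$ stay in a compact set on which $|\Re(t_j)|\leq\frac14$ for all $j$. Then $K(s,\tau)$ is holomorphic in $(s,\tau)$, and in operator norm
$$K(s,\tau)=K_0(\tau)+s^{-1}K_1(\tau)+O(|s|^{-2}).$$
Here $K_0f=k*S_0f$ and $K_1f=k*S_1f-k''*S_0f$. The distributions $S_0f$ and $S_1f$ are given, for $g\in\E_{-\tau}$ and with a real constant $c_0$, by
\begin{align*}
\langle S_0f,g\rangle&=\sum_{\alpha\in E}g(\alpha^-)f(\alpha^+),\\
\langle S_1f,g\rangle&=c_0\langle S_0f,g\rangle\\
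&\quad+\sum_{\alpha\in E}\frac{g''(\alpha^-)f(\alpha^+)+g(\alpha^-)f''(\alpha^+)-2\lambda g'(\alpha^-)f'(\alpha^+)}{1-\lambda^2}.
\end{align*}
\end{lem}
\noindent{\it Proof}. Unfolding the integral over $\partial\NN$ gives a sum over all oriented orthogeodesics $\alpha$, of lengths $d_\alpha$:
$$\langle T_sf,g\rangle=\frac{s\sqrt{1-\lambda^2}}{4\pi}\sum_\alpha e^{-s(d_\alpha-d_0)}\iint e^{-sh_{d_\alpha}}g(\alpha^-+x)f(\alpha^++y)\,dxdy.$$
The terms with $d_\alpha>d_0$ have a sum $O(e^{-c|s|})\Vert f\Vert\Vert g\Vert$. To the others we apply Laplace's method, expanding the amplitude to third order. The odd terms vanish because $h_{d_0}$ is even. By (\ref{hess}), the prefactor normalizes the Gaussian, whose covariance matrix is
$$\frac2{s(1-\lambda^2)}\begin{pmatrix}1&-\lambda\\-\lambda&1\end{pmatrix}.$$
The quartic part of $h_{d_0}$ produces the constant $c_0$. Hence $T_s=S_0+s^{-1}S_1+O(|s|^{-2})$ as an operator from $\E_\tau$ to the dual of $\E_{-\tau}$.

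Next we have $\sum_r(s+r)^{-2}=s^{-1}+O(|s|^{-2})$ and $\sum_r|s+r|^{-2}=O(|s|^{-1})$. So the product in (\ref{mult}) equals
$$1+\frac{\xi^2}s+O\Big(\frac{1+|\xi|^4}{|s|^2}\prod_{r\geq0}\Big(1+\frac{|\xi|^2}{|s+r|^2}\Big)\Big).$$
For $|\Im(\xi)|\leq\frac14$ we have
$$|\cosh\pi\xi|\geq c\cosh\pi|\xi|=c\prod_{r\geq0}\Big(1+\frac{|\xi|^2}{(r+1/2)^2}\Big).$$
Comparing the two products for $\Re(s)\geq N+\half$, we get for each integer $N$
$$P_s(\xi)=\frac{1+\xi^2/s}{\cosh\pi\xi}+O_N\big(|s|^{-2}(1+|\xi|)^{4-2N}\big).$$
For $N$ large, this is an expansion of $P_s$ as an operator from the dual of $\E_{-\tau}$ to $\E_\tau$. The lemma follows by composing the two expansions. Holomorphy follows from the locally uniform convergence of all the series. $\square$

\subsection{Independence of the first two terms}
If $\kappa\neq0$ is an algebraically simple eigenvalue of $K_0(\tau)$, we define $\nu$ by writing the nearby eigenvalue of $K_0+zK_1$ as $\kappa(1+\nu z+O(z^2))$. Both $\kappa$ and $\nu$ are locally holomorphic in $\tau$.

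\begin{lem}\label{indep}
Under the assumptions of Proposition \ref{moving}, there are a plane $\Pi\subset\Hom(\Gamma,\R)$, a point $\theta_*\in\Pi$ and an algebraically simple eigenvalue $\kappa>0$ of $K_0(i\theta_*)$ with the following property. The functions $\theta\mapsto\kappa(i\theta)$ and $\theta\mapsto\nu(i\theta)$ are real near $\theta_*$ on $\Pi$, and their differentials at $\theta_*$ are independent on $\Pi$.
\end{lem}
\noindent{\it Proof}. We first work with {\it real} $\tau$, where positivity is available. The boundary periods $\tau(b_j)$ are subject only to the condition that their sum is zero. So there is a plane $\Pi$, with linear coordinates $(t_1,t_2)$, on which
$$t_j=-\frac{t_1\ell_1+t_2\ell_2}{\ell_3+\ldots+\ell_p}\qquad(j\geq3).$$
Let $Q\subset\Pi$ be the open square $|t_1|,|t_2|<\half$. On $Q$ we have $|t_j|\leq\frac13$ for $j\geq3$. Since $k$ and its derivatives are $O(e^{-|x|/2})$, the formulas for $K_0$ and $K_1$ make sense on all of $Q$ and are analytic there.

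\medskip\noindent{\it The Perron eigenvalue}. Put
$$k_j(x)=\sum_{r\in\Z}e^{t_jr\ell_j}k(x-r\ell_j).$$
Then $K_0f=\sum_{\beta\in E}f(\beta^+)k_\beta$. Here, if $\beta$ starts on $b_j$, the function $k_\beta\in\E_\tau$ is supported above $b_j$ and satisfies $k_\beta(\beta^-+x)=k_j(x)$. So the non-zero eigenvalues of $K_0$, with their multiplicities, are those of the matrix $(k_\beta(\alpha^+))_{\alpha,\beta\in E}$.

Consider the boundary circles that can be reached from $b_1$ by a chain of arcs of $E$. The operators $K_0,K_1$ and the above matrix are block diagonal with respect to these circles and the remaining ones. Call the two blocks of the matrix $M$ and $M'$. An entry $M_{\alpha\beta}$ is positive if $\beta$ starts on the circle where $\alpha$ ends, and is zero otherwise. Hence $M$ is irreducible, and its Perron eigenvalue $\kappa$ is simple and analytic on $Q$. The entries of $M$ are positive combinations of exponentials of linear forms in $\tau$, so $\log\kappa$ is convex \cite{Kingman}. If $\alpha$ joins $b_1$ to $b_2$ and $\bar\alpha$ is its reverse, then
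$$\kappa^2\geq M_{\alpha\bar\alpha}M_{\bar\alpha\alpha}=k_1(0)k_2(0).$$
So $\kappa\rightarrow\infty$ at the boundary of $Q$, while $M'$ stays bounded.

\medskip\noindent{\it A formula for $\nu$}. We compute $\nu$ within the first block. Let $f\in\E_\tau$ and $g\in\E_{-\tau}$ be the Perron eigenfunctions of $K_0(\tau)$ and $K_0(-\tau)$. The operators $S_0$, $S_1$ and the convolutions with $k$, $k''$ are symmetric for the pairing. It follows that $\kappa(-\tau)=\kappa(\tau)$, and that $\langle S_0\,\cdot\,,g\rangle$ is a left eigenvector of $K_0(\tau)$. First order perturbation theory gives
$$\kappa\nu\,\langle S_0f,g\rangle=\langle S_0K_1f,g\rangle=\kappa\langle S_1f,g\rangle-\langle k''*S_0f,S_0g\rangle.$$
The right side is symmetric in $f$ and $g$, so $\nu$ is also even in $\tau$. Since $k''*S_0f=\kappa f''$, we obtain
\begin{equation}\label{nu}
\nu=c_0+\frac1{1-\lambda^2}\sum_\alpha\pi_\alpha\Big(\frac{g''}g(\alpha^-)+\lambda^2\frac{f''}f(\alpha^+)-2\lambda\frac{g'}g(\alpha^-)\frac{f'}f(\alpha^+)\Big).
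\end{equation}
The weights $\pi_\alpha=g(\alpha^-)f(\alpha^+)/\langle S_0f,g\rangle$ have sum $1$. They are the diagonal entries of the Perron projector of $M$.

\medskip\noindent{\it Two corners of the square}. Fix signs $\epsilon_1,\epsilon_2$, set $(t_1,t_2)=(\epsilon_1t,\epsilon_2t)$, and let $t\uparrow\half$. Summing the tail of the series, we get for $j=1,2$
$$(\half-t)\,k_j(x)\rightarrow\frac{e^{\epsilon_jx/2}}{\pi\ell_j},$$
locally uniformly and with all derivatives. On each line above $b_j$, the function $f$ is a positive combination of fixed translates of $k_j$, and the same holds for $g$ with $t_j$ replaced by $-t_j$. Therefore, above $b_j$ for $j=1,2$,
$$\frac{f'}f\rightarrow\frac{\epsilon_j}2,\qquad\frac{g'}g\rightarrow-\frac{\epsilon_j}2,\qquad\frac{f''}f\rightarrow\frac14,\qquad\frac{g''}g\rightarrow\frac14.$$
Above the other circles these ratios are bounded, because $|k'|,|k''|\leq k$.

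The matrix $(\half-t)M$ also has a limit. Its $(\alpha,\beta)$ entry is positive if $\alpha$ ends and $\beta$ starts on the same one of $b_1,b_2$, and is zero otherwise. The arcs with both ends on $b_1\cup b_2$ form an irreducible block of this limit, and every other arc has a zero row or a zero column. So the limit has a simple positive Perron eigenvalue, and the weights $\pi_\alpha$ converge. Their limits $\pi_\alpha^\infty$ are positive exactly for the arcs with both ends on $b_1\cup b_2$. By (\ref{nu}),
$$\nu\rightarrow c_0+\frac{1+\lambda^2}{4(1-\lambda^2)}+\frac\lambda{2(1-\lambda^2)}\sum_\alpha\pi_\alpha^\infty\,\epsilon(\alpha^-)\epsilon(\alpha^+),$$
where $\epsilon(\cdot)=\epsilon_j$ above $b_j$. The last sum equals $1$ if $\epsilon_1=\epsilon_2$. It is less than $1$ if $\epsilon_1\neq\epsilon_2$, because some arc joins $b_1$ to $b_2$. So $\nu$ has different limits along the two diagonals.

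\medskip\noindent{\it Conclusion}. The level sets of $\kappa$ above its minimum are closed convex curves on which $d\kappa\neq0$, and they meet both diagonals. If $d\kappa\wedge d\nu$ vanished identically on $Q$, then $\nu$ would be constant on each of these curves and the two limits would agree. So the analytic form $d\kappa\wedge d\nu$ is not identically zero. Neither is the function $\det(\kappa-M')$, as one sees near the boundary of $Q$. Their holomorphic extensions near the origin are therefore both non-zero at some small point $i\theta_*$ with $\theta_*\in\Pi$. At this point $\kappa$ is a simple eigenvalue of the whole operator $K_0$. Finally $\kappa$ and $\nu$ are even and have real Taylor coefficients at the origin, so they are real on $i\Pi$ near the origin. $\square$

\subsection{Proof of Proposition \ref{moving}}
Fix $\vartheta$ with $\arctan(d_0/\pi)<\vartheta<\pi/2$. By Lemmas \ref{expand} and \ref{indep}, the operator $K(s,\tau)$ has a simple eigenvalue
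$$\kappa(s,\tau)=\kappa(\tau)\big(1+\nu(\tau)s^{-1}+O(|s|^{-2})\big).$$
It is holomorphic for large $s$ in the sector and for $\tau$ in a fixed neighborhood of $i\theta_*$ in $\Hom(\Gamma,\C)$. For a large integer $r$, put
$$s_r=\frac{(2r+1)\pi i}{d_0+i\pi}.$$
This point has argument $\arctan(d_0/\pi)$. On the disc $|s-s_r|\leq\sqrt r$, Stirling's formula and the identity $\cos\pi s=\half e^{-i\pi s}(1+e^{2i\pi s})$ give
$$a(s)\kappa(s,\tau)=\exp\big(-(d_0+i\pi)s+G(s,\tau)\big),$$
with $G$ holomorphic and $O(\log r)$. By Rouch\'e's theorem, the equation
$$(d_0+i\pi)(s-s_r)=G(s,\tau)$$
has a unique solution $s(\tau)$ in the disc. It is simple and depends holomorphically on $\tau$. At this solution $a(s)\kappa(s,\tau)=-1$. By Lemma \ref{BS}, the number $\sigma(\theta):=1-s(i\theta)$ is a zero of $L(\cdot,e^{i\theta})$ for all real $\theta$ near $\theta_*$.

Differentiating the equation and using Cauchy's estimates in $\tau$, we find
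$$(d_0+i\pi-\partial_sG)\,ds=d\log\kappa+s^{-1}d\nu+O(r^{-2}).$$
At $i\theta_*$, the forms $d\log\kappa$ and $d\nu$ are real on $i\Pi$. So the right side, seen as a real linear map from $i\Pi$ to $\C$, has determinant
$$\Im(s^{-1})\,d\log\kappa\wedge d\nu+O(r^{-2}).$$
Since $|\Im(s^{-1})|$ is of order $1/r$, this is not zero for $r$ large. Hence $\sigma(\theta_*)$ is a moving zero. $\square$

\section{Failure of limit multiplicities}

\subsection{Proof of the main results}
Let $X$ be arbitrary. We look for a finite cover that satisfies the assumptions of Proposition \ref{moving}. Choose a finite set of boundary lines of $\widetilde\NN$ which contains two lines at distance $d_0$, and at least five lines from each $\Gamma$-orbit. Suppose that $B$ and $\gamma B$ are distinct lines of this set, so that $\gamma$ is not in the cyclic stabilizer $\Gamma_B$. By M. Hall's theorem \cite{Hall}, finitely generated subgroups of a free group are closed in the profinite topology. So there is a normal subgroup $\Gamma_0$ of finite index such that $\gamma\notin\Gamma_0\Gamma_B$ for each of these finitely many pairs.

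The chosen lines then project to distinct boundary circles of the core of $X_0=\Gamma_0\backslash\hh$. In particular, a shortest orthogeodesic joins two distinct circles $b_1,b_2$. Each boundary circle of $\NN$ has at least five preimages, and they have the same length because $\Gamma_0$ is normal. This gives $\sum_{j\geq3}\ell_j\geq\frac32(\ell_1+\ell_2)$.

By Proposition \ref{moving}, the group $\Gamma_0$ has a moving zero. The image of the corresponding function $\sigma$ contains an open set. Characters of finite order are dense, and the non-real zeros of their $L$-functions are resonances of cyclic covers of $X_0$. This proves Theorem \ref{open}.

By Proposition \ref{crit}, Theorem \ref{main} holds for $X_0$. Viewing the covers of $X_0$ as covers of $X$ divides both limit measures by $[\Gamma:\Gamma_0]$, and replaces the common limit subgroup by a uniformly chosen conjugate in $\Gamma$. This proves Theorem \ref{main}. $\square$

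\subsection{Resonances close to $\{\Re(s)=\delta\}$}
We now prove Theorem \ref{sharp}. We use the degeneration of Selberg zeta functions to zeta functions of graphs, as in \cite{Weich,LMPT}, in a case simple enough to be checked directly.

Start from Schottky data of the required topological type. Let $a_1=1+\eta$ with $\eta>0$ small, and $a_2=\ldots=a_m=1$. Replace $\gamma_j$ by the element with the same oriented axis and with translation length $Ra_j$. For $R$ large these elements generate a Schottky group $\Gamma_R$. Its discs have the same cyclic order as before, so the topological type is unchanged. We may keep the original discs in the definition of $\mathcal{H}$, since this does not change the traces of the powers of the transfer operator.

As $R\rightarrow\infty$, the map $\gamma_j$ converges to its attracting fixed point, and $(\gamma_j')^{s/R}\rightarrow e^{-sa_j}$, uniformly on the discs other than $\D_j$. Here $a_{j+m}=a_j$. Expanding in the monomial basis of each disc, we see that $A_j(s/R)$ converges in trace norm to an operator of rank one with locally constant values. Write $\theta_j=\theta(\gamma_j)$. The limit of $\lt_{s/R,e^{i\theta}}$ acts on locally constant functions by
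$$(F_l)_l\mapsto\Big(\sum_{j\neq l}e^{-sa_j-i\theta_j}F_{j+m}\Big)_l.$$
This is a rank one perturbation of a matrix made of $2\times2$ blocks. Computing its determinant, we get, locally uniformly in $(s,\theta)\in\C\times\C^m$,
$$L_{\Gamma_R}(s/R,e^{i\theta})\rightarrow P(s,\theta)\prod_{j=1}^m(1-e^{-2sa_j}),\qquad P(s,\theta)=1-\sum_{j=1}^m\frac{\cos\theta_j-e^{-sa_j}}{\sinh(sa_j)}.$$

For $\eta=0$ and $\theta=0$ we have $P=1-2m/(e^s+1)$, which has a simple zero at $s_1=\log(2m-1)+2\pi i$. For small $\eta$, the function $P(\cdot,0)$ has a simple zero $s=s_1+O(\eta)$, and at this zero
$$\frac{\sinh(sa_1)}{\sinh(sa_2)}=1+\eta s_1\coth s_1+O(\eta^2)\notin\R.$$
Now $\partial_{\theta_j}P=\sin\theta_j/\sinh(sa_j)$. So at $\theta_*=(t,t,0,\ldots,0)$, with $t>0$ small, the continuation of this zero has a bijective differential on the plane of $(\theta_1,\theta_2)$. This property persists for $R$ large. Hence $\Gamma_R$ has a moving zero $s_*$, and $R\,\Re(s_*)$ is as close to $\log(2m-1)$ as we wish.

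On the other hand $|\gamma_j'|\leq Ce^{-R}$ on the discs other than $\D_j$. The chain rule shows that the Poincar\'e series converges for real $s$ with $(2m-1)(Ce^{-R})^s<1$, so
$$\delta(\Gamma_R)\leq\frac{\log(2m-1)}{R-\log C}.$$
We can thus arrange that $\Re(s_*)>(1-\epsilon)\delta(\Gamma_R)$. It remains to apply Proposition \ref{crit} with $U=\{\Re(s)>(1-\epsilon)\delta(\Gamma_R)\}$. $\square$

\subsection{An explicit pair of graphs}
For Theorem \ref{graphs}, both limits can be computed. Let $n\geq2$, and take vertices $x_{a,c}$ and $y_{a,c}$ with $(a,c)\in\Z/2n\Z\times\Z/4\Z$. The edges are
$$x_{a,c}\sim y_{a,c}\sim x_{a+1,c},\qquad y_{a,c}\sim y_{a,c+2},\qquad x_{a,c}\sim x_{a+1,c+\varepsilon(a)}.$$
Let $G_n$ correspond to $\varepsilon\equiv1$ and $G_n'$ to (\ref{eps}). These graphs are simple and connected. The vertices $x_{a,c}$ have degree $4$, and the vertices $y_{a,c}$ have degree $3$. After the relabelling $c\mapsto\varepsilon(a)c$, they differ by four edges at each of the two sign changes of $\varepsilon$. Both converge locally to the same periodic graph.

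By the Ihara--Bass formula \cite{Bass}, the characteristic polynomial of the non-backtracking matrix of a graph with $v$ vertices and $e$ edges is
$$(\zeta^2-1)^{e-v}\det\big(\zeta^2-\zeta A+\deg-1\big),$$
where $A$ is the adjacency matrix and $\deg$ is the diagonal matrix of degrees. We divide the last matrix by $\zeta$, take the Fourier transform in $c$, and eliminate the vertices $y$. For $\omega^4=1$, put
$$X=\zeta+\frac3\zeta,\qquad Y=\zeta+\frac2\zeta-\omega^2,\qquad P=XY-2,\qquad b_\pm=1+\omega^{\pm1}Y.$$
The factor indexed by $\omega$ is the determinant of a cyclic tridiagonal matrix of size $2n$. Its diagonal entries equal $P$, and its entries at $(a,a+1)$ and $(a+1,a)$ are $-b_{\varepsilon(a)}$ and $-b_{-\varepsilon(a)}$. For $G_n$ this matrix is circulant. For $G_n'$ each sign occurs $n$ times, so a diagonal conjugation turns all these off-diagonal entries into $-\sqrt{b_+b_-}$ when $b_+b_-\neq0$. The two determinants are thus
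$$\prod_{z^{2n}=1}\big(P-b_+z-b_-z^{-1}\big)\quad\text{and}\quad\prod_{z^{2n}=1}\big(P-\sqrt{b_+b_-}\,(z+z^{-1})\big).$$
If we pair $z$ with $-z$ and multiply by $\zeta^4$, the factors become monic polynomials in $\zeta$ that depend continuously on $z$. So both empirical measures converge.

Let $\lambda_1,\lambda_2$ be the roots of $\lambda^2-P\lambda+b_+b_-$. By Jensen's formula, the logarithmic potentials of the two limits differ by a positive multiple of
$$\sum_{\omega^4=1}\Big(\log\max\{|\lambda_1|,|\lambda_2|,|b_+|,|b_-|\}-\log\max\{|\lambda_1|,|\lambda_2|\}\Big).$$
Every term is non-negative. Take $\omega=i$, and let $\zeta$ be a root of $P$. If $Y$ were real, then so would be $X=2/Y$ and $1/\zeta=X-Y+1$. But for real $\zeta$ we have $XY\geq2\sqrt3\,(2\sqrt2-1)>2$. Hence $Y\notin\R$, which means that $|b_+|\neq|b_-|$. It follows that
$$|\lambda_1|=|\lambda_2|=|b_+b_-|^{1/2}<\max\{|b_+|,|b_-|\}.$$
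So the potentials differ on a neighborhood of $\zeta$, and the limits are distinct. $\square$

\bigskip
Two remarks are in order. Theorem \ref{main} can be applied to any finite cover of $X$, so the systoles of $X_n$ and $X_n'$ can be made larger than any given constant. They do not tend to infinity, however, and our proof gives no uniform lower bound on the discrepancy between $\mu$ and $\mu'$ as this constant grows.

The weight in Lemma \ref{upper} needs a long tube with small cross-section, and the surgery destroys the Galois symmetry. The limit multiplicity problem therefore remains open if one restricts it to Galois covers, to families with a uniform spectral gap, or to sequences converging to $\hh$. The congruence covers of a convex co-compact subgroup of $SL_2(\Z)$ are a natural test case for all three.

\begin{thebibliography}{99}
\bibitem{ABB} M. Ab\'ert, N. Bergeron, I. Biringer, T. Gelander, N. Nikolov, J. Raimbault and I. Samet. On the growth of $L^2$-invariants for sequences of lattices in Lie groups. {\it Ann. of Math.} 185 (2017), 711--790.
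\bibitem{Bass} H. Bass. The Ihara--Selberg zeta function of a tree lattice. {\it Internat. J. Math.} 3 (1992), 717--797.
\bibitem{Borthwick} D. Borthwick. {\it Spectral theory of infinite-area hyperbolic surfaces}. Second edition, Birkh\"auser, 2016.
\bibitem{BO} U. Bunke and M. Olbrich. Group cohomology and the singularities of the Selberg zeta function associated to a Kleinian group. {\it Ann. of Math.} 149 (1999), 627--689.
\bibitem{Button} J. Button. All Fuchsian Schottky groups are classical Schottky groups. {\it Geom. Topol. Monogr.} 1 (1998), 117--125.
\bibitem{CM} B. Clair and S. Mokhtari-Sharghi. Convergence of zeta functions of graphs. arXiv:math/0007094.
\bibitem{DW} D. DeGeorge and N. Wallach. Limit formulas for multiplicities in $L^2(\Gamma\backslash G)$. {\it Ann. of Math.} 107 (1978), 133--150.
\bibitem{Deitmar} A. Deitmar. Benjamini--Schramm convergence and zeta functions. arXiv:2003.00758.
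\bibitem{GZ} L. Guillop\'e and M. Zworski. Scattering asymptotics for Riemann surfaces. {\it Ann. of Math.} 145 (1997), 597--660.
\bibitem{Hall} M. Hall. Coset representations in free groups. {\it Trans. Amer. Math. Soc.} 67 (1949), 421--432.
\bibitem{HN} N. Hatano and D. Nelson. Localization transitions in non-Hermitian quantum mechanics. {\it Phys. Rev. Lett.} 77 (1996), 570--573.
\bibitem{Hof} T. Hofmann et al. Reciprocal skin effect and its realization in a topolectrical circuit. arXiv:1908.02759.
\bibitem{Hor} L. H\"ormander. {\it The analysis of linear partial differential operators I}. Springer, 1983.
\bibitem{Ing1} M. Ingremeau. Scattering resonances of large weakly open quantum graphs. arXiv:2012.08369.
\bibitem{Ing2} M. Ingremeau. A trace formula for scattering resonances of unbalanced quantum graphs. arXiv:2206.12460.
\bibitem{JN} D. Jakobson and F. Naud. L-functions and sharp resonances of infinite index congruence subgroups of $SL_2(\Z)$. arXiv:1704.08546.
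\bibitem{JNS} D. Jakobson, F. Naud and L. Soares. Large covers and sharp resonances of hyperbolic surfaces. arXiv:1710.05666.
\bibitem{Kato} T. Kato. {\it Perturbation theory for linear operators}. Second edition, Springer, 1976.
\bibitem{Kingman} J. F. C. Kingman. A convexity property of positive matrices. {\it Quart. J. Math.} 12 (1961), 283--284.
\bibitem{LPS} D. Lenz, F. Pogorzelski and M. Schmidt. The Ihara zeta function for infinite graphs. arXiv:1408.3522.
\bibitem{LMPT} J. Li, C. Matheus, W. Pan and Z. Tao. Selberg, Ihara and Berkovich. arXiv:2412.20754.
\bibitem{Luck} W. L\"uck. Approximating $L^2$-invariants by their finite-dimensional analogues. {\it Geom. Funct. Anal.} 4 (1994), 455--481.
\bibitem{MM} R. Mazzeo and R. Melrose. Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature. {\it J. Funct. Anal.} 75 (1987), 260--310.
\bibitem{McK} T. McKenzie. An Alon--Boppana bound for the non-backtracking operator. arXiv:2609.17529.
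\bibitem{PP} S. J. Patterson and P. Perry. The divisor of Selberg's zeta function for Kleinian groups. {\it Duke Math. J.} 106 (2001), 321--390.
\bibitem{PS} A. Pohl and L. Soares. Density of resonances for covers of Schottky surfaces. arXiv:1807.00299.
\bibitem{SS} P. Schmidt and F. Spitzer. The Toeplitz matrices of an arbitrary Laurent polynomial. {\it Math. Scand.} 8 (1960), 15--38.
\bibitem{Weich} T. Weich. Resonance chains and geometric limits on Schottky surfaces. {\it Comm. Math. Phys.} 337 (2015), 727--765.
\bibitem{ZYF} K. Zhang, Z. Yang and C. Fang. Universal non-Hermitian skin effect in two and higher dimensions. arXiv:2102.05059.
\end{thebibliography}
\end{document}
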